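# An Optimal Separation of Space and Length in Resolution over Parities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resolution over parities, Res(⊕), extends resolution by allowing linear equations modulo 2 in place of literals. Exponential lower bounds on length have recently been proved for this system, but its space complexity is less well understood. The known space lower bounds all concern formulas that also need large width, and it has remained open whether a formula with a short and narrow proof can require much memory.

We show that it can, by the largest possible margin. There are 6-CNF formulas of size $\Theta(n)$ that have resolution refutations of length $O(n)$ and constant width, but require space $\Theta(n/\log n)$ in Res(⊕). The proof translates memory configurations into pebble configurations, following the approach of Nordström and Håstad for resolution.

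The same bound holds for every sound system that manipulates formulas of any depth over AND, OR, NOT and XOR, even if fan-in is unbounded and only the AND and OR connectives are counted. We also obtain exponential trade-offs between length and space for all these systems.

## 1 Introduction

A SAT solver based on clause learning derives clauses, stores some of them and discards the rest. When it reports that a formula is unsatisfiable, it has in effect produced a resolution refutation. The *length* of the refutation bounds the running time from below, and its *space*, the number of clauses held at once, bounds the memory from below.

Resolution handles parity constraints badly, and some solvers therefore supplement it with Gaussian elimination. A natural proof system for such reasoning is *resolution over parities*, Res(⊕), introduced by Itsykson and Sokolov [IS20]. Its lines are disjunctions of linear equations modulo 2. One such line can express a condition that takes exponentially many ordinary clauses, so parities may save memory as well as time. This paper is about the limits of that saving.

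### 1.1 Previous Work

Space in proof complexity was first studied by Esteban and Torán [ET01] and Alekhnovich et al. [ABRW02]. Atserias and Dalmau [AD08] proved that, for $k$-CNF formulas, resolution space is at least *width*, the size of a largest clause in a refutation, up to an additive constant.

Nordström [Nor09] showed that constant width is compatible with logarithmic space. Nordström and Håstad [NH08] raised the gap to $\Theta(\sqrt n)$, for formulas of size $n$ that are refutable in linear length. They interpreted the clauses in memory as a position in a pebble game, and used Hall's theorem to bound the cost of the position by the number of clauses. Ben-Sasson and Nordström [BN08, BN11] then reached the optimal gap $\Theta(n/\log n)$ and obtained length-space trade-offs. Their formulas replace each variable by the exclusive or of two new variables.

For Res(⊕), work has concentrated on length. Lower bounds were proved for tree-like proofs [IS20, CMSS23], then for regular and bounded-depth proofs [EGI24, AI25], and in recent preprints for unrestricted proofs [Bra26, Pan26].

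Space in Res(⊕) was studied by Gryaznov, Ovcharov and Riazanov [GOR24]. They extended the Atserias–Dalmau inequality to this system and proved space lower bounds for pigeonhole and ordering principles. Communication arguments [HN12, dRNV16] give length-space trade-offs for systems whose lines have cheap protocols. They give no space lower bound when length is unrestricted.

### 1.2 Questions Left Open by Previous Research

To our knowledge, no superconstant lower bound on Res(⊕) space was known for any formulas refutable in constant width. So is space in this system really a different measure from width?

A stronger question is how large space can be in terms of length. By the pebbling theorem of Hopcroft, Paul and Valiant [HPV77], a refutation of length $L$ can be rearranged to run in space $O(L/\log L)$. Is this the truth, or can parities always do better?

The existing methods do not decide these questions. A $k$-CNF formula of size $n$ with a polynomial-length resolution refutation has width $O(\sqrt{n\log n})$ [BW01], so for such formulas width arguments stop there. The formulas of [BN08] do not help either. Res(⊕) can treat each substituted parity as one variable, after which it refutes them in constant space by the method of [Ben09].

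### 1.3 Our Contribution

We answer both questions.

**Theorem 1.1.** *There are explicit 6-CNF formulas $F_n$ of size $\Theta(n)$ that have resolution refutations of length $O(n)$ and width $O(1)$, but whose minimum refutation space in Res(⊕) is $\Theta(n/\log n)$.*

By the upper bound above, no asymptotically larger separation of space from length is possible.

The lower bound does not depend on lines being disjunctions. Let the memory hold arbitrary formulas over $\wedge,\vee,\oplus,\neg$ with unbounded fan-in, and allow every sound inference. Define *connective space* as the largest number of $\wedge$ and $\vee$ connectives in memory, so that variables, negations and parities are free. This model includes Frege systems with parity connectives. If circuits are allowed in place of formulas, we call the same count *gate space*.

**Theorem 1.2.** *The formulas $F_n$ require connective space $\Theta(n/\log n)$ and gate space $\Omega\bigl(\sqrt{n/\log n}\bigr)$.*

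Our translation into pebblings also preserves length, which yields trade-offs. A Res(⊕) refutation in space $s$ has connective space at most $s$, so the following bounds apply to Res(⊕) in particular.

**Theorem 1.3.** *There is a constant $\kappa_0$ for which the following hold.*

1. *For every $\kappa\ge\kappa_0$ there are $\varepsilon>0$ and 6-CNF formulas of size $O(n)$ with these properties. Resolution refutes them in length $O(n)$, and also in space $\kappa_0 n/\log n$. Every refutation in connective space at most $\kappa n/\log n$ has length $\exp(\Omega(n^\varepsilon))$.*
2. *There are 6-CNF formulas of size $\Theta(n)$ with these properties. Resolution refutes them in length $O(n)$, and also in space $O(1)$. Every refutation in connective space at most $s$, where $s\ge1$, has length $\Omega(n^2/s^2)$.*

## 2 Proof Overview and Paper Organization

We first describe the parts of the argument and show how they combine. The parts are proved in later sections.

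### 2.1 Sketch of Preliminaries

The *pebbling contradiction* $\mathit{Peb}_G$ of a directed acyclic graph (DAG) $G$ has a variable $y_v$ for each vertex $v$. It says that sources are true, that a vertex is true if its predecessors are, and that the sink is false. We replace each $y_v$ by the majority of a *block* of three new variables, and call the result $\mathit{Peb}_G[\mathrm{maj}]$.

In the *black-white pebble game* on $G$, black pebbles stand for established facts and white pebbles for assumptions still to be checked. The least number of pebbles needed to establish the sink is $\textit{BW-Peb}(G)$.

We pass from refutations to pebblings through *$r$-local refutations*. These are sequences of Boolean functions, each depending on at most $r$ of the variables $y_v$. The sequence leads from true to false, and each function follows from the previous one together with one axiom.

### 2.2 Proof Idea

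The plan is that of [NH08], in the form for substituted formulas developed in [BN11].

1. Associate with each memory configuration what it says about the vertices of $G$.
2. Show that this information changes according to the rules of a pebble game.
3. Show by a matching argument that a small configuration speaks about few vertices.

The difficulty is in the third step. In resolution one matches clauses to variables, and then satisfies each matched clause through its own variable. This fails for parities, since changing one variable can affect every equation in memory. Satisfying an equation may also change the value of a block.

We therefore let the lines and the blocks compete in a single matching problem, with linear independence in place of distinctness. Each line asks for one of its linear forms, which is enough to satisfy it. Each block asks for two of its variables, which is enough to fix its majority.

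The requests that cannot be met are confined to a *core* whose dimension is at most its total demand. A block brings three dimensions to the core but demands only two. Hence the core contains no more blocks than lines, and the configuration says nothing about the other blocks.

The property of majority used here is called *stifling* in [CMSS23]. The core is related to the closure of Efremenko, Garlík and Itsykson [EGI24], who also use linear-algebraic matching. That closure was used to lift width lower bounds in [AI25].

### 2.3 Detailed Overview of the Space Bounds

The matching argument gives the following translation.

**Theorem 2.1.** *If $F[\mathrm{maj}]$ has a Res(⊕) refutation in space $s$ with $L$ axiom downloads, then $F$ has an $s$-local refutation of length $L$.*

For general formulas the same translation fails, because one conjunction can fix every block. We repair it by looking only at assignments that satisfy certain auxiliary constraints, called *guards*. The guards make all conjunctions outside the core false. They are chosen afresh at each step, without any loss accumulating.

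**Theorem 2.2.** *If $F[\mathrm{maj}]$ has a refutation in connective space $s$ with $L$ axiom downloads, then $F$ has an $(8s+4)$-local refutation of length $L$. For gate space $s$, the same holds with $2(s+1)(s+2)$ in place of $8s+4$.*

The last part is essentially due to Ben-Sasson [Ben09]; see also [BN11]. We include a proof of the version that we need.

**Theorem 2.3.** *If $\mathit{Peb}_G$ has an $r$-local refutation of length $L$, then $G$ has a complete black-white pebbling with at most $r+4$ pebbles and at most $12L$ moves.*

*Proof of Theorems 1.1 and 1.2.* Let $G_n$ be the graphs of Theorem 4.3 below, which have $\Theta(n)$ vertices and $\textit{BW-Peb}(G_n)=\Omega(n/\log n)$. Put $F_n=\mathit{Peb}_{G_n}[\mathrm{maj}]$.

By Theorems 2.1 and 2.3, a Res(⊕) refutation in space $s$ satisfies $\textit{BW-Peb}(G_n)\le s+4$. By Theorems 2.2 and 2.3, connective space $s$ gives $\textit{BW-Peb}(G_n)\le 8s+8$, and gate space $s$ gives $\textit{BW-Peb}(G_n)\le 2(s+1)(s+2)+4$. This proves the lower bounds.

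For the upper bounds we use Proposition 4.5, which turns black pebblings into resolution refutations. Pebbling in topological order gives length $O(n)$ and width $O(1)$. The pebbling of Theorem 4.2 gives space $O(n/\log n)$. ∎

### 2.4 The Trade-off Results

*Proof of Theorem 1.3.* By Theorems 2.2 and 2.3, a refutation of $\mathit{Peb}_G[\mathrm{maj}]$ of length $L$ in connective space $s$ gives a pebbling with $8s+8$ pebbles and $12L$ moves.

For part 1, take the graphs of Theorem 4.4(1) with $K\ge 8\kappa+1$. For part 2, take those of Theorem 4.4(2). The upper bounds follow from Proposition 4.5, using Theorem 4.2 to obtain $\kappa_0$ in part 1. ∎

### 2.5 Paper Organization

Section 3 contains the definitions, and Section 4 states the earlier results that we use. Section 5 proves the matching lemma. Theorems 2.1, 2.2 and 2.3 are proved in Sections 6, 7 and 8, respectively. Section 9 lists some open problems.

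## 3 Formal Preliminaries

### 3.1 Proof Systems and Space

All linear algebra is over $\mathbb F_2$. A *linear form* is a sum of variables. A *linear equation* is a statement $\ell=a$, where $\ell$ is a form and $a\in\{0,1\}$. A *linear clause* is a disjunction of linear equations, and a *product* is a conjunction of linear equations. We write $f\vDash g$ if every assignment satisfying $f$ satisfies $g$. The *size* of a CNF formula is its number of literal occurrences, and its clauses are called *axioms*.

**Definition 3.1 (Res(⊕)).** A Res(⊕) refutation of $F$ is a sequence of *configurations*, which are sets of linear clauses over the variables of $F$. The first is empty and the last contains the empty clause. Each step does one of the following:

- *Download:* add an axiom of $F$.
- *Resolution:* add $C\vee D$, if $C\vee(\ell=0)$ and $D\vee(\ell=1)$ are present.
- *Weakening:* add a linear clause implied by one that is present.
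- *Erasure:* remove a linear clause.

The *length* is the number of steps other than erasures. The *space* is the largest size of a configuration. The *width* is the largest number of equations in a line. Resolution is the special case in which every form is a single variable.

**Definition 3.2 (Semantic refutation).** In a semantic refutation of $F$, a configuration is a set of formulas over the variables of $F$. The formulas are built from constants, $\neg$, and $\wedge,\vee,\oplus$ of unbounded fan-in. The first configuration is empty and the last is unsatisfiable. Each step either downloads an axiom or replaces the configuration by any configuration that it implies.

The *connective space* is the largest number of $\wedge$ and $\vee$ nodes in a configuration. *Gate space* is defined in the same way when a configuration is a circuit with several outputs.

Every Res(⊕) refutation is a semantic refutation. All our length lower bounds count only downloads.

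Suppose that a semantic refutation downloads $B_1,\dots,B_L$, in this order. For $t<L$, let $M_t$ be the Boolean function expressed by the configuration just before $B_{t+1}$ is downloaded. Let $M_L$ be expressed by the final configuration. These *snapshots* satisfy

$$M_0\equiv1,\qquad M_{t-1}\wedge B_t\vDash M_t\quad(1\le t\le L),\qquad M_L\equiv0. \tag{3.1}$$

**Definition 3.3 (Local refutation).** An *$r$-local refutation* of $F$ of length $L$ consists of Boolean functions $f_0,\dots,f_L$, each depending on at most $r$ variables, and axioms $A_1,\dots,A_L$ of $F$, such that

$$f_0\equiv1,\qquad f_{t-1}\wedge A_t\vDash f_t\quad(1\le t\le L),\qquad f_L\equiv0.$$

### 3.2 Pebbling and Substitution

All our DAGs have indegree at most 2 and a unique sink $z$.

**Definition 3.4 (Pebble game).** Each vertex holds at most one pebble. The legal moves are these:

- Place a white pebble on an empty vertex.
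- Remove a black pebble.
- Place a black pebble on an empty vertex whose predecessors all have pebbles.
- Remove a white pebble from a vertex whose predecessors all have pebbles.

A *complete* pebbling starts with no pebbles and ends with only a black pebble on $z$. The least number of pebbles that suffices for a complete pebbling is $\textit{BW-Peb}(G)$. A *black* pebbling uses no white pebbles.

**Definition 3.5 (Pebbling contradiction).** The formula $\mathit{Peb}_G$ consists of the *sink axiom* $\neg y_z$ and, for each vertex $v$, the *axiom of $v$*:

$$y_v\vee\bigvee_{u\in \mathrm{pred}(v)}\neg y_u .$$

**Definition 3.6 (Majority substitution).** Let $F$ be a CNF formula over variables $y_v$, $v\in V$. Block $v$ consists of new variables $x_{v,1},x_{v,2},x_{v,3}$. For a clause $A$, replace

$$y_v\ \text{ by }\ \bigwedge_{i<j}(x_{v,i}\vee x_{v,j}),\qquad \neg y_v\ \text{ by }\ \bigwedge_{i<j}(\neg x_{v,i}\vee\neg x_{v,j}),$$

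and distribute to obtain a CNF formula $A[\mathrm{maj}]$. Then $F[\mathrm{maj}]$ is the conjunction of all $A[\mathrm{maj}]$ for $A\in F$.

For an assignment $x$, let $\mathrm{maj}(x)\in\{0,1\}^V$ list the majority values of the blocks. Then

$$x\text{ satisfies }A[\mathrm{maj}]\iff \mathrm{maj}(x)\text{ satisfies }A. \tag{3.2}$$

A clause of width $w$ becomes $3^w$ clauses of width $2w$. So $\mathit{Peb}_G[\mathrm{maj}]$ is a 6-CNF formula whose size is linear in the number of vertices of $G$.

## 4 Review of Related Work

We need the linear version of Hall's theorem.

**Theorem 4.1 (Rado [Rad42]).** *Let $E_1,\dots,E_m$ be finite subsets of a vector space. Suppose that, for every $j$, the union of any $j$ of them spans a space of dimension at least $j$. Then there are linearly independent vectors $e_1\in E_1,\dots,e_m\in E_m$.*

We also need three results about pebbling.

**Theorem 4.2 ([HPV77]).** *Every DAG with at most $n$ vertices has a complete black pebbling with $O(n/\log n)$ pebbles.*

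**Theorem 4.3 ([GT78]).** *There are explicit DAGs $G_n$ with $\Theta(n)$ vertices and $\textit{BW-Peb}(G_n)=\Omega(n/\log n)$.*

**Theorem 4.4 ([LT82]).**

1. *For every sufficiently large constant $K$ there are $\varepsilon>0$ and DAGs with at most $n$ vertices on which every complete black-white pebbling with at most $Kn/\log n$ pebbles takes $\exp(\Omega(n^\varepsilon))$ moves.*
2. *There are DAGs with $\Theta(n)$ vertices that have complete black pebblings with 3 pebbles, and on which every complete black-white pebbling with $p$ pebbles takes $\Omega(n^2/p^2)$ moves.*

Finally, resolution is *implicationally complete*: if a set of clauses implies a clause $C$, then some subclause of $C$ can be derived from that set using only its variables. This gives the standard upper bound.

**Proposition 4.5.** *If $G$ has a complete black pebbling with $p$ pebbles and $\tau$ moves, then $\mathit{Peb}_G[\mathrm{maj}]$ has a resolution refutation of length $O(\tau)$, width at most 9 and space $3p+O(1)$.*

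*Proof.* For each pebbled vertex $v$, keep the three clauses of $y_v[\mathrm{maj}]$ in memory. When $v$ is pebbled, these clauses follow from the clauses kept for its predecessors and the substituted axiom of $v$. At most nine variables are involved, so the derivation has constant length and takes constant extra space. At the end, the clauses kept for $z$ contradict the substituted sink axiom, and this involves only three variables. ∎

## 5 A Matching Lemma for Linear Forms

Consider a finite collection $I$ of *items*. Each item $i$ has a finite set $E_i$ of linear forms and a positive integer *demand* $d_i$. For $K\subseteq I$, put

$$\Lambda(K)=\mathrm{span}\bigcup_{i\in K}E_i,\qquad d(K)=\sum_{i\in K}d_i .$$

**Lemma 5.1.** *There are a set $K\subseteq I$, called the core, and $d_i$ private forms from $E_i$ for each $i\notin K$, such that:*

1. *$\dim\Lambda(K)\le d(K)$.*
2. *The private forms of all the items are jointly linearly independent modulo $\Lambda(K)$.*
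3. *Given any assignment and any target values for the private forms, there is an assignment that agrees with the given one on every form in $\Lambda(K)$ and attains the target values.*

*Proof.* Let $K$ be an inclusion-maximal set satisfying part 1. One exists because the empty set satisfies part 1. For every nonempty $K'\subseteq I\setminus K$, maximality gives

$$\dim\Lambda(K\cup K')>d(K)+d(K')\ge\dim\Lambda(K)+d(K').$$

So the forms of the items in $K'$ span dimension at least $d(K')$ modulo $\Lambda(K)$. Apply Theorem 4.1 in the quotient by $\Lambda(K)$, with $d_i$ copies of $E_i$ for each $i\notin K$. This gives part 2.

A basis of $\Lambda(K)$ together with the private forms is linearly independent, so these forms can be given arbitrary values simultaneously. This gives part 3. ∎

Below, the forms of a linear clause or a product are those occurring in its equations. The forms of a block are its three variables, and a block always has demand 2. We use two facts about blocks:

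- If $K$ contains a set $S$ of blocks, then $\dim\Lambda(K)\ge3|S|$.
- The private forms of a block outside $K$ are two distinct variables. Setting both to $b$ makes the majority of the block equal to $b$.

## 6 Linear Clauses Induce Functions of Few Variables

For a set $\mathbb C$ of linear clauses, define the *induced function* by

$$f_{\mathbb C}(y)=1\iff\text{some }x\text{ with }\mathrm{maj}(x)=y\text{ satisfies }\mathbb C .$$

The next lemma plays the role that the counting bound for minimally unsatisfiable formulas [AL86] plays in [NH08].

**Lemma 6.1.** *The function $f_{\mathbb C}$ depends on at most $|\mathbb C|$ variables.*

*Proof.* Apply Lemma 5.1 to the clauses of $\mathbb C$, with demand 1, and to all the blocks, with demand 2. Let the core consist of a set $T$ of clauses and a set $S$ of blocks. Then

$$3|S|\le\dim\Lambda(T\cup S)\le|T|+2|S|,$$

so $|S|\le|T|\le|\mathbb C|$.

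We show that $f_{\mathbb C}$ depends only on the variables $y_v$ with $v\in S$. Suppose that $x$ satisfies $\mathbb C$ and that $y'$ agrees with $\mathrm{maj}(x)$ on $S$. By Lemma 5.1(3), there is an $x'$ such that:

- $x'$ agrees with $x$ on $\Lambda(T\cup S)$;
- the private form of each clause outside $T$ has a value that satisfies the clause;
- both private variables of each block $v\notin S$ equal $y'_v$.

The clauses in $T$ and the blocks in $S$ have the same values under $x'$ as under $x$. Hence $x'$ satisfies $\mathbb C$ and $\mathrm{maj}(x')=y'$, so $f_{\mathbb C}(y')=1$. ∎

*Proof of Theorem 2.1.* Let $f_t$ be the function induced by the configuration expressing the snapshot $M_t$. Then $f_0\equiv1$ and $f_L\equiv0$. By Lemma 6.1, each $f_t$ depends on at most $s$ variables.

Choose $A_t\in F$ such that the downloaded clause $B_t$ belongs to $A_t[\mathrm{maj}]$. Suppose that $y$ satisfies $f_{t-1}\wedge A_t$. Some $x$ with $\mathrm{maj}(x)=y$ satisfies $M_{t-1}$. This $x$ satisfies $B_t$ by (3.2), and hence $M_t$ by (3.1). So $f_t(y)=1$. ∎

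## 7 Guards Extend the Translation to Arbitrary Formulas

We say that a Boolean function is *determined by $m$ products* if it equals $h(P_1,\dots,P_m)$ for some products $P_1,\dots,P_m$ and some Boolean function $h$.

### 7.1 From Connectives to Products

**Lemma 7.1.** *A set of formulas with $s$ nodes of type $\wedge$ or $\vee$ expresses a function determined by $2s+1$ products. For circuits, $(s+1)(s+2)/2$ products suffice.*

*Proof.* Rewrite every $\vee$ using $\wedge$ and $\neg$. Join all the formulas under a new $\wedge$ node, so that there are $s+1$ such nodes. Every input to an $\wedge$ node is then a sum of a linear form, a constant and some lower $\wedge$ nodes. Call the input *mixed* if at least one $\wedge$ node occurs in this sum, and *pure* otherwise.

For each $\wedge$ node, take the product stating that its pure inputs are true. For each mixed input, with linear form $\ell$, take the product consisting of the single equation $\ell=1$. Working upwards, the values of these products determine the values of all $\wedge$ nodes. In a formula, each of the $s$ non-root $\wedge$ nodes occurs in just one of the sums. So there are at most $s$ mixed inputs, and at most $2s+1$ products.

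For a circuit, order the $\wedge$ gates topologically. Gate $i$ tests a system of linear equations in the variables and the $i-1$ earlier gates. After Gaussian elimination, at most $i-1$ of these equations involve earlier gates. The construction above then uses at most $i$ products for gate $i$. Summing over $i\le s+1$ gives the bound. ∎

### 7.2 Guards

Lemma 6.1 is false for products. For example, $\bigwedge_v\bigl((x_{v,1}=1)\wedge(x_{v,2}=1)\bigr)$ induces a function that depends on every variable. We handle this with a linear-algebraic version of the 2-CNF formulas in the locality lemma of [ABRW02]. That method was developed further in [BG15] and applied to substituted formulas in [FLMNV25].

**Definition 7.2.** A *guard* is a disjunction of two linear equations. A finite set $\Phi$ of guards is *free* if

$$\dim\Lambda(J\cup S)\ge2|J|+2|S|\quad\text{for all }J\subseteq\Phi\text{ and all sets }S\text{ of blocks}. \tag{7.1}$$

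A pair $(f,\Phi)$ *forces* a function $M$ if every $x$ that satisfies $\Phi$ and has $f(\mathrm{maj}(x))=1$ also satisfies $M$.

A free set of guards places no restriction on the values of the blocks.

**Lemma 7.3.** *If $\Phi$ is free, then for every $y$ some $x$ with $\mathrm{maj}(x)=y$ satisfies $\Phi$.*

*Proof.* By (7.1) and Theorem 4.1, we can choose one form from each guard and two variables from each block so that all are linearly independent. Give each chosen form a value that satisfies its guard, and give the chosen variables of block $v$ the value $y_v$. ∎

The next lemma is the main step. It shrinks $f$ to few variables and produces new guards that satisfy exactly the same condition (7.1). It can therefore be applied any number of times.

**Lemma 7.4.** *Suppose that $\Phi$ is free, that $(f,\Phi)$ forces $M$, and that $M$ is determined by $m$ products. Then there are a free set $\Phi'$ and a function $f'$ depending on at most $4m$ variables such that $f\vDash f'$ and $(f',\Phi')$ forces $M$.*

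*Proof.* Apply Lemma 5.1 to three kinds of items:

- the guards in $\Phi$, with demand 1;
- the $m$ products, with demand 2;
- all the blocks, with demand 2.

Let the core $K$ consist of a set $J$ of guards, a set $T$ of products and a set $S$ of blocks.

*The core is small.* Lemma 5.1(1) gives

$$\dim\Lambda(K)\le|J|+2|T|+2|S|.$$

By (7.1), the left side is at least $2|J|+2|S|$, so $|J|\le2|T|$. The left side is also at least $3|S|$. Hence

$$|S|\le|J|+2|T|\le4|T|\le4m .$$

*The new pair.* Let $f'(y)=1$ if some $y^*$ that agrees with $y$ on $S$ has $f(y^*)=1$. Then $f\vDash f'$, and $f'$ depends on at most $4m$ variables.

Each product $P\notin T$ has two private forms $\ell_1,\ell_2$, which come from equations $\ell_1=a_1$ and $\ell_2=a_2$ of $P$. Define the guard

$$\Gamma_P=(\ell_1=a_1+1)\vee(\ell_2=a_2+1).$$

Every assignment that satisfies $\Gamma_P$ makes $P$ false. Put $\Phi'=J\cup\{\Gamma_P:P\notin T\}$.

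*The set $\Phi'$ is free.* Consider $J'\subseteq J$, a set $N$ of new guards and a set $S'$ of blocks. The space $\Lambda(J'\cup(S'\cap S))$ lies inside $\Lambda(K)$. Since $\Phi$ is free, its dimension is at least $2|J'|+2|S'\cap S|$.

The guards in $N$ and the blocks in $S'\setminus S$ supply $2|N|+2|S'\setminus S|$ private forms, which are independent modulo $\Lambda(K)$. Adding the two contributions gives

$$\dim\Lambda(J'\cup N\cup S')\ge2|J'|+2|N|+2|S'|,$$

as required.

*The new pair forces $M$.* Suppose that $x'$ satisfies $\Phi'$ and $f'(\mathrm{maj}(x'))=1$. Choose $y^*$ with $f(y^*)=1$ that agrees with $\mathrm{maj}(x')$ on $S$. By Lemma 5.1(3), there is an $x$ such that:

- $x$ agrees with $x'$ on $\Lambda(K)$;
- the private form of each guard in $\Phi\setminus J$ has a value that satisfies the guard;
- the private forms of each product outside $T$ have values that make the product false;
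- both private variables of each block $v\notin S$ equal $y^*_v$.

Then $\mathrm{maj}(x)=y^*$. The guards in $J$ hold at $x$ because they hold at $x'$, so $x$ satisfies all of $\Phi$. Since $(f,\Phi)$ forces $M$, we have $M(x)=1$.

Finally, compare the products at $x$ and $x'$. Those in $T$ have equal values, since their forms lie in $\Lambda(K)$. Every other product $P$ is false at $x$ by construction, and false at $x'$ because $x'$ satisfies $\Gamma_P$. The products determine $M$, so $M(x')=M(x)=1$. ∎

### 7.3 Completing the Translation

**Theorem 7.5.** *Suppose that $M_0,\dots,M_L$ satisfy (3.1) for axioms $B_1,\dots,B_L$ of $F[\mathrm{maj}]$, and that each $M_t$ is determined by $m$ products. Then $F$ has a $4m$-local refutation of length $L$.*

*Proof.* We construct pairs $(f_t,\Phi_t)$ that force $M_t$, with $\Phi_t$ free. Start with $f_0\equiv1$ and $\Phi_0=\emptyset$.

For $t\ge1$, choose $A_t\in F$ with $B_t\in A_t[\mathrm{maj}]$. By (3.1) and (3.2), the pair $(f_{t-1}\wedge A_t,\Phi_{t-1})$ forces $M_t$. Lemma 7.4 turns it into a pair $(f_t,\Phi_t)$ that forces $M_t$. Here $\Phi_t$ is free, $f_t$ depends on at most $4m$ variables, and $f_{t-1}\wedge A_t\vDash f_t$.

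The last pair forces $M_L\equiv0$. By Lemma 7.3, this is possible only if $f_L\equiv0$. ∎

Theorem 2.2 follows by applying Lemma 7.1 and Theorem 7.5 to the snapshots of the refutation.

## 8 Local Refutations Induce Black-White Pebblings

### 8.1 A Normal Form

Fix an $r$-local refutation with functions $f_t$ and axioms $A_t$. Let $R_t$ be the set of variables on which $f_t$ depends. Put $C_0=\emptyset$ and $g_0\equiv1$. For $t\ge1$, put

$$D_t=C_{t-1}\cup\mathit{Vars}(A_t),\qquad C_t=D_t\cap R_t .$$

Let $g_t$ be obtained from $g_{t-1}\wedge A_t$ by existentially quantifying the variables in $D_t\setminus C_t$. Thus $g_t$ depends only on $C_t$, and $|C_t|\le r$.

**Observation 8.1.** *We have $g_t\vDash f_t$ for all $t$. In particular, $g_L\equiv0$.*

*Proof.* By induction, $g_{t-1}\wedge A_t\vDash f_t$. The function $f_t$ does not depend on the quantified variables, so $g_t\vDash f_t$. ∎

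### 8.2 Extracting the Pebbling

*Proof of Theorem 2.3.* Identify the variable $y_v$ with the vertex $v$. Whenever $v\in D_t\setminus C_{t-1}$, we say that a new *copy* of $v$ is born at step $t$. It dies at the end of the first step $t'\ge t$ with $v\notin C_{t'}$. Since $C_L=\emptyset$, every copy dies.

During step $t$, each vertex in $D_t$ has exactly one living copy, and other vertices have none. We read $A_t$ as a clause about these living copies.

Define the *justified* copies as the smallest set closed under the following rule. If $A_t$ is the axiom of $v$, and the living copies of all predecessors of $v$ at step $t$ are justified, then so is the living copy of $v$.

We claim that some copy of $z$ is justified. Suppose not, and make the justified copies true and all other copies false. This satisfies every $A_t$. By induction on $t$, the values of the copies living at step $t$ satisfy $g_t$. That contradicts $g_L\equiv0$.

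Now construct a pebbling by doing the following at each step $t$.

1. Place a white pebble on each vertex whose newly born copy is justified.
2. If $A_t$ is the axiom of $v$, the vertex $v$ has a white pebble, and all its predecessors have pebbles, then remove the white pebble and place a black pebble on $v$.
3. Remove the pebble from each vertex whose justified copy dies at this step.

At stage 2, the pebbled vertices are exactly those with a justified living copy. So the pebble of a justified copy turns black no later than a step that justifies it. Stage 3 therefore removes only black pebbles, and all moves are legal. By the claim, $z$ receives a black pebble at some point.

At most $|D_t|\le r+3$ pebbles are present during step $t$. At most $3L$ copies are born, and each accounts for at most four moves.

To make the pebbling complete, leave the first black pebble on $z$ in place and omit all later moves on $z$. This uses at most one more pebble. ∎

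### 8.3 A Linear Lower Bound

If the formulas need not have short refutations, the normal form gives a linear bound on connective space.

**Corollary 8.2.** *There are 6-CNF formulas of size $\Theta(n)$ that require connective space $\Omega(n)$.*

*Proof.* There are unsatisfiable 3-CNF formulas $F$ of size $\Theta(n)$ that require resolution width $\Omega(n)$ [BW01]. Consider an $r$-local refutation of such an $F$.

We claim that every clause over $C_t$ implied by $g_t$ has a subclause derivable from $F$ in width $r+3$. Such a clause is implied by $A_t$ together with the clauses over $C_{t-1}$ that $g_{t-1}$ implies. All of these involve only variables in $D_t$, and $|D_t|\le r+3$. The claim follows by induction and implicational completeness.

At $t=L$ the claim gives a refutation of width $r+3$, so $r=\Omega(n)$. Now apply Theorem 2.2 to $F[\mathrm{maj}]$. ∎

## 9 Conclusion and Open Problems

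Parities can reduce the space needed for particular formulas from $\Theta(n/\log n)$ to a constant. We have shown that they do not improve the worst-case relation between length and space. Formulas with resolution refutations of linear length and constant width can require space $\Theta(n/\log n)$ in Res(⊕), and the same number of connectives in any sound system of formulas with parity.

Our bound for circuits does not match the upper bound. The loss occurs only in Lemma 7.1, where the output of one gate may enter many equations.

**Open Problem 1.** Does $\mathit{Peb}_G[\mathrm{maj}]$ require gate space $\Omega(\textit{BW-Peb}(G))$?

Lemma 5.1(3) uses the fact that independent forms take all combinations of values on Boolean assignments. This fails modulo odd primes.

**Open Problem 2.** Does the analogue of Theorem 1.1 hold for resolution over linear equations modulo every fixed prime?

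Finally, length lower bounds are now available for disjunctions of polynomial equations of bounded degree [Pan26]. One such line may contain many multiplications, so Theorem 1.2 does not give a comparable bound on the number of lines.

**Open Problem 3.** For each fixed $d\ge2$, are there formulas with constant-width resolution refutations that require polynomially many lines in memory in resolution over degree-$d$ equations?
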